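\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\kk{\mathcal{K}}
\def\LL{\mathscr{L}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the selection-structure Fan--Radon theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sober\'on's selection-structure Fan--Radon theorem, a covering generalization of the Borsuk--Ulam theorem.  We apply the Borsuk--Ulam argument directly to the space of pairs formed by a point of the sphere and a selection available at that point.  The proof needs no triangulation of the sphere, no extension of equivariant maps, and no passage to a limit.

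The same argument proves the prime-power version of the theorem, in which Tverberg partitions take the place of Radon partitions.
\end{abstract}

\maketitle

\section{Introduction}

The Borsuk--Ulam theorem \cite{Bor33} restricts the ways in which a sphere can be covered by closed sets.  A classic result of this kind is due to Fan.  We write $[m]=\{1,\dots,m\}$.

\begin{theorem}[Fan 1952 \cite{Fan52}]
Suppose that closed sets $A_1,\dots,A_m$ and their negatives cover $S^d$, and that no $A_i$ meets $-A_i$.  Then $\bigcap_{j=1}^{d+1}(-1)^jA_{i_j}\neq\emptyset$ for some $i_1<\dots<i_{d+1}$ in $[m]$.
\end{theorem}

Alternating signs describe the minimal Radon partitions of points on the moment curve in $\rr^{d-1}$.  Frick and Wellner showed that any $m$ points of $\rr^{d-1}$ can be used instead, and they proved a colorful version for $d+1$ coverings \cite{FW25}.  In many colorful theorems the color classes can be traded for a matroid, as Kalai and Meshulam did for Helly's theorem \cite{KM05}.  Sober\'on's selection structures go further, and also include chessboard and matching complexes \cite{Sob26a}.

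Let us recall the definitions.  If $\kk$ is a simplicial complex on a finite set $W$ and $U\subseteq W$, then $\kk[U]$ denotes the subcomplex of faces contained in $U$.

\begin{definition}
Given nonempty finite sets $D=\{D_w: w\in W\}$, called fibers, the parallel expansion $\kk(U;D)$ is the complex with faces $\{(w,a_w):w\in\sigma\}$, where $\sigma\in\kk[U]$ and $a_w\in D_w$ for each $w\in\sigma$.
\end{definition}

\begin{definition}
Let $\LL$ be a nonempty upward-closed family of subsets of $W$.  The pair $(\kk,\LL)$ is a $d$-admissible selection structure if, whenever $U\in\LL$,
\begin{itemize}
\item all parallel expansions $\kk(U;D)$ are $(d-1)$-connected, and
\item every facet of $\kk[U]$ is a facet of $\kk$.
\end{itemize}
\end{definition}

Our goal is a simpler proof of the following result.  We denote by $\pi_1$ and $\pi_2$ the two projections of $W\times[m]$.

\begin{theorem}[Sober\'on 2026 {\cite[Thm.~3]{Sob26b}}]\label{thm:main}
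Let $d,m\ge1$ and let $(\kk,\LL)$ be a $d$-admissible selection structure on $W$.  For each $(w,i)\in W\times[m]$, take a point $x^w_i\in\rr^{d-1}$ and a closed set $A^w_i\subseteq S^d$.  Suppose that
\begin{itemize}
\item[(a)] if $W'\subseteq W$ and $W\setminus W'\notin\LL$, the sets $\pm A^w_i$ with $(w,i)\in W'\times[m]$ cover $S^d$;
\item[(b)] if $u\neq w$ and $\{u,w\}\in\kk$, then $A^u_i\cap(-A^w_i)=\emptyset$ for all $i\in[m]$.
\end{itemize}
Then there are a point $x\in S^d$ and nonempty disjoint sets $P_+,P_-\subseteq W\times[m]$ such that
\begin{enumerate}
\item $\conv\{x^w_i:(w,i)\in P_+\}\cap\conv\{x^w_i:(w,i)\in P_-\}\neq\emptyset$;
\item $x\in A^w_i$ for all $(w,i)\in P_+$, and $x\in -A^w_i$ for all $(w,i)\in P_-$;
\item $\pi_1$ maps $P_+\cup P_-$ bijectively onto a facet of $\kk$;
\item $\pi_2(P_+)\cap\pi_2(P_-)=\emptyset$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is the original one.  It takes a fine symmetric triangulation of $S^d$, attaches a parallel expansion to every simplex, and builds an odd map into these complexes one skeleton at a time.  The Borsuk--Ulam theorem then gives an approximate solution, and an exact one is extracted from a sequence of triangulations.  The purpose of this construction is to choose a selection continuously at every point of the sphere.

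We avoid making that choice.  Let $Z$ be the space of all pairs $(x,y)$ in which $y$ is a selection available at $x$.  This space is a finite union of products.  Removing them one at a time shows that $Z$ has the cohomology of $S^d$ in degrees less than $d$, and the textbook proof of the Borsuk--Ulam theorem uses nothing else about the sphere.  Therefore an explicit odd map $Z\to\rr^d$ has a zero, which is already an exact solution.  The price is that we use basic properties of cohomology, where the original proof uses the definition of connectivity.

Passing to the graph of a set-valued map is a classic idea of Eilenberg and Montgomery \cite{EM46}, which Jaworowski carried over to antipodal theorems \cite{Jaw56}.  Blagojevi\'c and Blagojevi\'c recently used a related incidence space to count Tverberg partitions \cite{BB26}.  Our Lemma~\ref{lem:slices} is a special case of the Vietoris--Begle theorem \cite{Beg50}.  We do not use that theorem, since finiteness allows a proof in a few lines, similar in spirit to Barmak's proof of Quillen's fiber lemma \cite{Bar11}.  The complex of selections and the linear map on it are those of \cite{Sob26b}, and the map goes back to \cite{FW25} and to Radon's theorem.

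We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}.  In Section~\ref{sec:volovikov} we show that the argument also gives its prime-power extension.

\section{Proof of the selection-structure Fan--Radon theorem}\label{sec:proof}

All spaces are compact and Hausdorff.  Since the sets $A^w_i$ are arbitrary closed sets, we take $H^*$ to be \v{C}ech cohomology, which agrees with simplicial cohomology on finite complexes.  The coefficients lie in a field, which is $\zz_2$ outside of Lemma~\ref{lem:slices} and Section~\ref{sec:volovikov}.  We use the Mayer--Vietoris sequence of two closed sets, the K\"unneth formula, and the transfer sequence of a double cover \cite[Ch.~II]{Bre97}.

A space is \emph{$(d-1)$-acyclic} if it has the cohomology of a point in degrees less than $d$.  Every $(d-1)$-connected finite complex is $(d-1)$-acyclic.  The following form of the Borsuk--Ulam theorem is well known \cite{CF60,Wal83}.  Its proof is the usual one for the sphere (compare \cite[Sec.~2.B]{Hat02}), and we include it for completeness.

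\begin{theorem}[Borsuk--Ulam]\label{thm:bu}
If $Z$ is a $(d-1)$-acyclic space with a continuous involution, then every continuous odd map $F:Z\to\rr^d$ has a zero.
\end{theorem}

\begin{proof}
Otherwise the involution is free, and $F/\|F\|$ induces a map from the orbit space $Q$ to $\rr P^{d-1}$.  The transfer sequence
\[
H^k(Q)\longrightarrow H^k(Z)\longrightarrow H^k(Q)\overset{\delta}{\longrightarrow}H^{k+1}(Q)
\]
is exact and natural for odd maps.  For $k<d$ the first arrow is onto, so $\delta$ is injective.  Hence $\delta^d(1)\neq0$.  By naturality, this class is pulled back from $H^d(\rr P^{d-1})=0$, a contradiction.
\end{proof}

We write the points of a simplicial complex $N$ on $V$ in barycentric coordinates, $y=(y_v)_{v\in V}\in|N|$.

\begin{lemma}\label{lem:slices}
Let $N$ be a simplicial complex on a finite set $V$, and let $A_v$, for $v\in V$, be closed subsets of a space $X$.  Put
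\[
V(x)=\{v\in V:x\in A_v\},\qquad Z=\{(x,y)\in X\times|N| : y\in|N[V(x)]|\}.
\]
If every $N[V(x)]$ is $(d-1)$-acyclic, then the projection $Z\to X$ induces an isomorphism on $H^k$ for all $k<d$.
\end{lemma}

\begin{proof}
The space $Z$ is compact, as it is the union of the products $\bigl(\bigcap_{v\in\sigma}A_v\bigr)\times|\sigma|$ over $\sigma\in N$.  We use induction on the number of different sets $V(x)$, starting from the trivial case $X=\emptyset$.  Let $S$ be minimal among these sets, and consider the closed sets
\begin{align*}
X_1&=\{x:V(x)\supseteq S\}=\textstyle\bigcap_{v\in S}A_v, & Z_1&=X_1\times|N[S]|,\\
X_2&=\{x:V(x)\neq S\}=\textstyle\bigcup_{v\notin S}A_v, & Z_2&=\{(x,y)\in Z:x\in X_2\}.
\end{align*}
The second description of $X_2$ holds because $S$ is minimal.  We have
\[
X=X_1\cup X_2,\qquad Z=Z_1\cup Z_2,\qquad Z_1\cap Z_2=(X_1\cap X_2)\times|N[S]|.
\]
In degrees less than $d$, the projections $Z_1\to X_1$ and $Z_1\cap Z_2\to X_1\cap X_2$ induce isomorphisms by the K\"unneth formula.  So does $Z_2\to X_2$, by induction, since $S$ no longer occurs over $X_2$.  The five lemma, applied to the Mayer--Vietoris sequences of $X$ and $Z$, gives the same for $Z\to X$.
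\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=W\times[m]\times\{+1,-1\}$ and $A_{(w,i,s)}=sA^w_i$.  Let $N$ be the complex of subsets of $V$ that project injectively onto a face of $\kk$.  Define $V(x)$ and $Z$ as in Lemma~\ref{lem:slices}, with $X=S^d$.

Let $U(x)$ be the projection of $V(x)$ to $W$.  The sets $\pm A^w_i$ with $w\notin U(x)$ miss $x$, so $U(x)\in\LL$ by (a).  The complex $N[V(x)]$ is a parallel expansion of $\kk[U(x)]$, so it is $(d-1)$-connected.  By Lemma~\ref{lem:slices}, the space $Z$ is $(d-1)$-acyclic.

Changing the sign $s$ is an involution $y\mapsto\bar y$ of $|N|$ that takes $N[V(x)]$ to $N[V(-x)]$.  Thus $(x,y)\mapsto(-x,\bar y)$ is an involution of $Z$, and the map
\[
F:Z\to\rr^{d-1}\times\rr,\qquad F(x,y)=\sum_{(w,i,s)\in V}s\,y_{(w,i,s)}\,(x^w_i,1)
\]
is odd.  By Theorem~\ref{thm:bu}, it has a zero $(x,y)$.  Take a facet $\eta$ of $N[V(x)]$ containing $y$, and let $P_\pm=\{(w,i):(w,i,\pm1)\in\eta\}$.

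It remains to read off the conclusions.  The last coordinate of $F$ shows that $y$ gives weight $1/2$ to each of $P_+$ and $P_-$.  Both are therefore nonempty, and the other coordinates give (1).  The inclusion $\eta\subseteq V(x)$ is (2).  Since $\eta$ is a facet of $N[V(x)]$, it projects bijectively onto a facet of $\kk[U(x)]$, which is a facet of $\kk$.  This gives $P_+\cap P_-=\emptyset$ and (3).  Finally, if $(u,i)\in P_+$ and $(w,i)\in P_-$, then $\{u,w\}$ is an edge of $\kk$ and $x\in A^u_i\cap(-A^w_i)$.  This is excluded by (b), so (4) holds.
\end{proof}

\begin{remark}
The proof only looks at one point of the sphere at a time.  Admissibility and (a) can be replaced by a weaker assumption: for each $x\in S^d$, the complex $N[V(x)]$ is $(d-1)$-acyclic over $\zz_2$ and the facets of $\kk[U(x)]$ are facets of $\kk$.  Hypothesis (b) is needed only for (4).
\end{remark}

\section{The Tverberg-type extension}\label{sec:volovikov}

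Let $p$ be a prime, $a,d\ge1$, $G=(\zz_p)^a$, $r=p^a$, and $n=(r-1)d$.  Cohomology now has coefficients in $\zz_p$.  The role of Theorem~\ref{thm:bu} is played by the cohomological form of Volovikov's theorem.

\begin{theorem}[Volovikov 1996 \cite{Vol96}]\label{thm:vol}
Let $Z$ be an $(n-1)$-acyclic $G$-space, and let $E$ be an $n$-dimensional real representation of $G$ with no nonzero fixed vector.  Then every continuous equivariant map $Z\to E$ has a zero.
\end{theorem}

Let $X=G^{*(n+1)}$ be the join of $n+1$ copies of $G$ with the diagonal action.  It is $(n-1)$-connected.

\begin{theorem}[Sober\'on 2026 {\cite[Thm.~5]{Sob26b}}]
Let $m\ge1$, $2\le q\le r$, and let $(\kk,\LL)$ be an $n$-admissible selection structure on $W$.  For each $(w,i)\in W\times[m]$, take a point $x^w_i\in\rr^{d-1}$ and a closed set $A^w_i\subseteq X$.  Suppose that
\begin{itemize}
\item[(a)] if $W'\subseteq W$ and $W\setminus W'\notin\LL$, the sets $gA^w_i$ with $(w,i,g)\in W'\times[m]\times G$ cover $X$;
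\item[(b)] if $w_1,\dots,w_q$ are distinct and form a face of $\kk$, and $g_1,\dots,g_q\in G$ are distinct, then $\bigcap_{j=1}^q g_jA^{w_j}_i=\emptyset$ for all $i\in[m]$.
\end{itemize}
Then there are a point $x\in X$ and pairwise disjoint sets $P_g\subseteq W\times[m]$, for $g\in G$, such that
\begin{enumerate}
\item $\bigcap_{g\in G}\conv\{x^w_i:(w,i)\in P_g\}\neq\emptyset$;
\item $x\in gA^w_i$ whenever $(w,i)\in P_g$;
\item $\pi_1$ maps $\bigcup_{g\in G}P_g$ bijectively onto a facet of $\kk$;
\item no $i\in[m]$ lies in $\pi_2(P_g)$ for $q$ different elements $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $V=W\times[m]\times G$ and $A_{(w,i,g)}=gA^w_i$, and define $N$ and $Z$ as before.  By (a) and admissibility, every $N[V(x)]$ is $(n-1)$-connected, so $Z$ is $(n-1)$-acyclic by Lemma~\ref{lem:slices}.  The group acts on $N$ through the last coordinate of $V$, and the diagonal action on $X\times|N|$ preserves $Z$.  The functions
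\[
F_g(x,y)=\sum_{(w,i)\in W\times[m]}y_{(w,i,g)}\,(x^w_i,1)
\]
form an equivariant map from $Z$ to $\bigoplus_{g\in G}\rr^d$, where $G$ permutes the summands.  The quotient of this representation by its diagonal has dimension $n$ and no nonzero fixed vector.  By Theorem~\ref{thm:vol}, there is a point $(x,y)\in Z$ at which all the $F_g$ agree.

Take a facet $\eta$ of $N[V(x)]$ containing $y$, and let $P_g=\{(w,i):(w,i,g)\in\eta\}$.  The last coordinates of the $F_g$ add up to $1$, so each equals $1/r$.  Thus the common value of the $rF_g$ is $(c,1)$, where $c$ lies in all the convex hulls in (1).  Disjointness, (2), and (3) follow exactly as in Theorem~\ref{thm:main}.  If $(w_j,i)\in P_{g_j}$ for distinct $g_1,\dots,g_q$, then the $w_j$ are distinct and form a face of $\kk$, and $x\in\bigcap_j g_jA^{w_j}_i$.  This contradicts (b), so (4) holds.
\end{proof}

\end{document}
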